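\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\Act}{\mathbb{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\States}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UnSat}{\mathrm{UnSat}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}

\title{Paths to Equilibrium in Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many learning rules for games tell an agent to keep its strategy while that strategy is a best response, and leave the agent free to explore otherwise. The sequences of strategy profiles allowed by such rules are called satisficing paths. Yongacoglu, Arslan, Pavel, and Y\"uksel proved that in a finite normal-form game, a satisficing path leads from every strategy profile to some Nash equilibrium. We give a direct proof of their theorem that takes about half a page and needs no auxiliary lemmas. Each intermediate profile is taken from an explicit quadratic curve, and the tools are Nash's existence theorem and elementary properties of polynomials in one variable. In an $n$-player game the path has at most $n$ steps, which is optimal. The same curve also works in discounted Markov games.
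\end{abstract}

\section{Introduction}

In an $n$-player game, the reward of each player depends on the strategies of all of them. When players learn by revising their strategies, as they do in multi-agent reinforcement learning (MARL), a revision by one player can therefore spoil the optimality of another. A common design rule in this setting is \emph{satisficing}: a player who is best responding stays put, and any other player may switch to any strategy. A sequence of strategy profiles obeying this rule is a \emph{satisficing path}. An algorithm built on the rule can only reach an equilibrium if such a path leads there, which raises the following question.

\begin{center}
\textit{In a finite game, is every strategy profile joined to a Nash equilibrium by a satisficing path?}
\end{center}

Yongacoglu, Arslan, Pavel, and Y\"uksel \cite{paths} showed that the answer is yes. The purpose of this paper is to give a simpler proof.

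\medskip
\noindent\textbf{Contributions.} We prove \cite[Theorem 1]{paths} in full: for every finite game and every initial profile, with exact best responses and an exact equilibrium. The new ingredient is the curve
\[
\lambda \mapsto (1-\lambda)\,\bz + \lambda(1-\lambda)\,\bb + \lambda^2\,\bx ,
\]
where $\bx$ is the current profile, $\bb$ lists one profitable deviation for each player who has one, and $\bz$ is an equilibrium among those players. We show that either $\bz$ is an equilibrium of the whole game, or every small $\lambda>0$ gives a permitted next profile at which fewer players best respond. The theorem follows by repetition.

\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, and $\Delta_A$ for the set of probability vectors on a finite set $A$. A statement holds \emph{for small $\lambda>0$} if it holds on some interval $(0,\bar\lambda)$ with $0<\bar\lambda<1$.

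\paragraph{Related Work.} Satisficing underlies the regret testing procedure of Foster and Young \cite{foster}. Satisficing paths were defined by Yongacoglu, Arslan, and Y\"uksel \cite{satisficing}, who treated two-player games and symmetric games. If only pure strategies are allowed, paths to equilibrium can fail to exist even when the game has a pure equilibrium \cite{genwag}.

We know of two proofs for general finite games. The original one \cite{paths} enlarges the set of players who are not best responding until it can grow no further, and then moves these players to an equilibrium among themselves. Its main work is a lemma stating that this last profile is a limit of profiles at which none of these players best responds. The lemma is proved by contradiction, through a fully mixed perturbation, a second interpolation, a pigeonhole argument, and a polynomial indifference condition. The second proof, by Fu, Huang, Wang, and Wang \cite{fu}, covers a wider class of games with partially analytic payoffs, including finite Markov games. It rests on a Baire space lemma and an analytic continuation lemma.

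Three ideas in our proof come from \cite{paths}: increasing the number of players who are not best responding, applying Nash's theorem to those players alone, and ruling out indifference by counting the roots of a polynomial. Our contribution is the explicit step that combines these ideas directly and makes the lemmas above unnecessary.

\section{Normal-form games}

A finite normal-form game $\Gamma$ has players $i\in[n]$, finite nonempty action sets $\Act^i$, and reward functions $r^i:\bA\to\rr$, where $\bA=\Act^1\times\dots\times\Act^n$. A (mixed) strategy of player $i$ is an element $x^i$ of $\XX^i=\Delta_{\Act^i}$. A strategy profile is an element $\bx=(x^i,\bx^{-i})$ of the convex set $\bX=\XX^1\times\dots\times\XX^n$, where $\bx^{-i}$ lists the strategies of the players other than $i$. The expected reward of player $i$ is
\begin{equation}\label{eq:reward}
R^i(\bx)=\sum_{\ba\in\bA} r^i(\ba)\prod_{k=1}^n x^k(a^k).
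\end{equation}
This is a polynomial in the coordinates of $\bx$, and it is linear in $x^i$.

\begin{definition}
Player $i$ is \emph{satisfied} at $\bx$ if $x^i$ is a best response to $\bx^{-i}$, that is, if $R^i(\bx)\ge R^i(w,\bx^{-i})$ for all $w\in\XX^i$. Otherwise player $i$ is \emph{unsatisfied} at $\bx$. A \emph{Nash equilibrium} is a profile at which all players are satisfied.
\end{definition}

The only result from game theory used in our proof is Nash's theorem \cite{nash}: \emph{every finite normal-form game has a Nash equilibrium in mixed strategies.}

\subsection{Satisficing Paths}

The next two definitions are those of \cite{satisficing,paths}.

\begin{definition}
A finite or infinite sequence $\bx_1,\bx_2,\dots$ in $\bX$ is a \emph{satisficing path} if, at each step $\bx_t\to\bx_{t+1}$, every player $i$ who is satisfied at $\bx_t$ has $x^i_{t+1}=x^i_t$.
\end{definition}

\begin{definition}
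A game has the \emph{satisficing paths property} if each $\bx_1\in\bX$ is the first term of a finite satisficing path whose last term is a Nash equilibrium.
\end{definition}

Such a path can be made infinite, if desired, by repeating its last term.

\section{Existence of paths in normal-form games}

\begin{theorem}[Yongacoglu, Arslan, Pavel, and Y\"uksel \cite{paths}]\label{thm:main}
In a finite $n$-player normal-form game, every strategy profile is joined to a Nash equilibrium by a satisficing path with at most $n$ steps. In particular, the game has the satisficing paths property.
\end{theorem}

\noindent\textbf{Proof sketch.} The unsatisfied players aim for an equilibrium among themselves. If arriving there would upset some other player, they stop just short of it, which still upsets that player. They also remain unsatisfied themselves, because each keeps a little weight on two strategies with different rewards. The number of unsatisfied players thus grows, and this cannot go on forever.

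\medskip
\noindent\textbf{Additional notation.} Let $\UnSat(\bx)$ be the set of players unsatisfied at $\bx$. A profile $\by$ is \emph{accessible} from $\bx$ if $y^i=x^i$ for all $i\notin\UnSat(\bx)$. A satisficing path is then a sequence in which each profile is accessible from the one before.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\bx$ be the current profile and let $U=\UnSat(\bx)$. If $U$ is empty, no step is needed. Otherwise, fixing the strategies $x^i$ for $i\notin U$ leaves a finite game among the players in $U$. Nash's theorem for this game gives a profile $\bz$, accessible from $\bx$, at which every player in $U$ is satisfied. If $\bz$ is a Nash equilibrium of $\Gamma$, we step to $\bz$ and stop.

Suppose instead that some player $j\notin U$ is unsatisfied at $\bz$. For $i\in U$, choose $b^i\in\XX^i$ with $R^i(b^i,\bx^{-i})>R^i(x^i,\bx^{-i})$. For $i\notin U$, put $b^i=x^i$. Define
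\begin{equation}\label{eq:curve}
\by_\lambda=(1-\lambda)\,\bz+\lambda(1-\lambda)\,\bb+\lambda^2\,\bx,\qquad 0\le\lambda\le1 .
\end{equation}
This is a convex combination of profiles accessible from $\bx$, so it is accessible from $\bx$. Note that $\by_0=\bz$ and $\by_1=\bx$.

\begin{itemize}
\item[(a)] \emph{Player $j$ is unsatisfied at $\by_\lambda$ for small $\lambda>0$.} This player has a strictly profitable deviation at $\by_0$, and the gain from that deviation is continuous in $\lambda$.

\item[(b)] \emph{Each player $i\in U$ is unsatisfied at $\by_\lambda$ for small $\lambda>0$.} By \eqref{eq:reward},
\[
g^i(\lambda)=R^i(b^i,\by^{-i}_\lambda)-R^i(x^i,\by^{-i}_\lambda)
\]
is a polynomial. Since $g^i(1)>0$, it has finitely many roots, so $g^i(\lambda)\neq0$ for small $\lambda>0$. For such $\lambda$, the mixture $y^i_\lambda$ puts positive weight on two strategies, $b^i$ and $x^i$, that earn different rewards against $\by^{-i}_\lambda$. Player $i$ gains by moving weight from the worse one to the better one.
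\end{itemize}

There are finitely many players, so some $\lambda>0$ gives $\UnSat(\by_\lambda)\supseteq U\cup\{j\}$. We step to $\by_\lambda$ and repeat. Each such step raises the number of unsatisfied players, which is initially at least $1$ and never exceeds $n$. So there are at most $n-1$ such steps, followed by one step to a Nash equilibrium.
\end{proof}

\subsection{Insights from the proof of Theorem~\ref{thm:main}}

Each term of \eqref{eq:curve} has its own job. The term in $\bz$ upsets player $j$. The term in $\bx$ brings the curve back to a profile where every $g^i$ is known to be nonzero. The term in $\bb$ ensures that player $i$ actually uses both of the strategies compared by $g^i$, so the sign of $g^i$ does not matter.

The middle term vanishes at both ends of the curve, and this accounts for much of the saving. In \cite{paths}, the unsatisfied players are first given fully mixed strategies near $\bx$, and neighbourhood estimates show that they remain unsatisfied. Here the curve ends at $\bx$ itself, so there is nothing to estimate. Moreover, one polynomial per player is named in advance. We therefore need no argument by contradiction, no pigeonhole principle, and no passage to the limit along a sequence of profiles.

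The middle term cannot be dropped. Take three players with actions $\{0,1\}$ and rewards
\[
r^1=a^1,\qquad r^2=a^2(1-2a^1),\qquad r^3=a^3(2a^1-1),
\]
where superscripts index players. Identify each strategy with the probability of action $1$. At $\bx=(0,0,0)$ we have $U=\{1,2\}$, $\bz=(1,0,0)$, and $j=3$. At a point $(p,0,0)$ of the segment from $\bx$ to $\bz$, player $2$ is unsatisfied only if $p<1/2$, and player $3$ only if $p>1/2$. No point of the segment has three unsatisfied players. With $\bb=(1,1,0)$, however, all three are unsatisfied at $\by_\lambda=(1-\lambda^2,\lambda(1-\lambda),0)$ whenever $0<\lambda<1/\sqrt2$.

\section{Discussion}

\subsection*{Extension to Markov games}

The analogue of Theorem~\ref{thm:main} for finite discounted Markov games was left open in \cite{paths}, because indifference conditions in those games need not be polynomial. It was later obtained in \cite{fu}. Our proof covers it with little change: the functions $g^i$ become rational, and a nonzero rational function still has finitely many zeros. The details are in Appendix~\ref{app:markov}.

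\subsection*{On complexity and dynamics}

The bound of $n$ steps is optimal. Let all action sets be $\{0,1\}$, and put $r^1=a^1$ and $r^i=a^{i-1}a^i$ for $i\ge2$. Considering the players in order shows that the only equilibrium has everyone playing $1$. Start from the profile $\bx_1$ at which everyone plays $0$. A player $i\ge2$ is satisfied as long as player $i-1$ plays $0$ with probability one. By induction on $i$, along any satisficing path player $i$ plays $0$ in $\bx_1,\dots,\bx_i$. The equilibrium therefore cannot appear before $\bx_{n+1}$. In particular, the length bound of $n$ noted in \cite[Section 4]{paths} must be read as counting steps rather than profiles.

Like the earlier proofs, ours shows that a path exists and does not provide a learning algorithm, since it calls on Nash's theorem at each step. Some input of this strength is unavoidable, because Theorem~\ref{thm:main} implies Nash's theorem.

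\subsection*{Open questions and future directions}

It is asked in \cite{paths} whether the theorem survives when every player within $\epsilon>0$ of a best response must stay put. Our argument does not decide this. Part (b) shows that player $i$ has a positive gain from deviating, but that gain may be smaller than $\epsilon$.

\section{Conclusion}

From any strategy profile of a finite game, one satisficing step either reaches a Nash equilibrium or increases the number of unsatisfied players. The curve \eqref{eq:curve} supplies the step in the second case, and this gives the satisficing paths property with the optimal bound on path length.

\appendix

\section{Markov games: model and extension of Theorem~\ref{thm:main}}\label{app:markov}

This appendix is not needed for Theorem~\ref{thm:main}.

A finite discounted Markov game has a finite state set $\States$, finite action sets $\Act^i$, rewards $r^i(s,\ba)$, transition probabilities $\TT(s'\mid s,\ba)$, and a discount factor $\gamma\in(0,1)$. A (stationary) policy $x^i$ assigns a distribution $x^i(\cdot\mid s)\in\Delta_{\Act^i}$ to each state. Let $V^i(\bx,s)$ be player $i$'s expected discounted total reward from state $s$ under the policy profile $\bx$. Player $i$ is \emph{satisfied} at $\bx$ if no unilateral change of policy raises $V^i(\bx,s)$ at any state $s$. A \emph{Markov perfect equilibrium} is a policy profile at which all players are satisfied. Satisficing paths are defined as before.

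Define the advantage of action $a\in\Act^i$ in state $s$ by
\[
D^i(\bx,s,a)=\sum_{\ba^{-i}}\Big(\prod_{k\ne i}x^k(a^k\mid s)\Big)
\Big[r^i(s,a,\ba^{-i})+\gamma\sum_{s'}\TT(s'\mid s,a,\ba^{-i})\,V^i(\bx,s')\Big]-V^i(\bx,s).
\]
We use three standard facts.
\begin{enumerate}
\item Every finite discounted Markov game has a Markov perfect equilibrium \cite{fink}.

\item By Bellman's optimality criterion \cite[Chapter 6]{puterman}, player $i$ is satisfied at $\bx$ if and only if $D^i(\bx,s,a)\le0$ for all $s$ and $a$. Since $\sum_a x^i(a\mid s)D^i(\bx,s,a)=0$ always holds, a satisfied player has $D^i(\bx,s,a)=0$ whenever $x^i(a\mid s)>0$.

\item We have $V^i(\bx,\cdot)=(I-\gamma P_{\bx})^{-1}r^i_{\bx}$, where $P_{\bx}$ is the state transition matrix and $r^i_{\bx}$ is the vector of expected one-period rewards. The inverse exists because $P_{\bx}$ is stochastic and $\gamma<1$. The entries of $P_{\bx}$ and $r^i_{\bx}$ are polynomials in $\bx$. By Cramer's rule, $D^i(\cdot,s,a)$ is a ratio of polynomials whose denominator is nonzero at every policy profile.
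\end{enumerate}

\begin{theorem}[cf.\ \cite{fu}]
In a finite discounted $n$-player Markov game, every policy profile is joined to a Markov perfect equilibrium by a satisficing path with at most $n$ steps.
\end{theorem}

\begin{proof}
Let $U=\UnSat(\bx)$ be nonempty. Fixing the policies of the other players leaves a finite discounted Markov game among $U$. By fact 1, there is a profile $\bz$, accessible from $\bx$, at which all of $U$ is satisfied. If $\bz$ is a Markov perfect equilibrium, we step to it and stop. Otherwise, let $j\notin U$ be unsatisfied at $\bz$.

For $i\in U$, use fact 2 to choose $(s_i,a_i)$ with $D^i(\bx,s_i,a_i)>0$, and let $b^i$ be the policy that always plays $a_i$. Put $b^i=x^i$ for $i\notin U$, and define the accessible profile $\by_\lambda$ by \eqref{eq:curve}.

Some advantage of player $j$ is positive at $\by_0=\bz$. By continuity it stays positive for small $\lambda>0$, so $j$ is unsatisfied at $\by_\lambda$. For $i\in U$, the function $g^i(\lambda)=D^i(\by_\lambda,s_i,a_i)$ is rational by fact 3 and positive at $\lambda=1$. It is therefore nonzero for small $\lambda>0$. Since $y^i_\lambda(a_i\mid s_i)\ge\lambda(1-\lambda)>0$, fact 2 shows that $i$ is unsatisfied at $\by_\lambda$.

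Thus $\UnSat(\by_\lambda)\supseteq U\cup\{j\}$ for small $\lambda>0$. We step to such a profile and repeat. As before, at most $n-1$ such steps precede the step to equilibrium.
\end{proof}

\end{document}
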